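\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Cubic Weyl sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a real number $\alpha$, let $B$ be the least value of $\max(q,N^3\|q\alpha\|)$ over positive integers $q$. We prove that
\[
\Bigl|\sum_{N<n\le 2N}\Lambda(n)e(\alpha n^3)\Bigr|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{11/12-1/6000}\Bigr).
\]
The best exponent previously available in the second term was $11/12$, obtained by Zhao in 2014.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Weyl sum over primes
\[
S_N(\alpha):=\sum_{N<n\le 2N}\Lambda(n)e(\alpha n^3)
\]
controls the distribution of $\alpha p^3$ modulo one, and it is the generating function in the Waring--Goldbach problem for cubes. Estimates for it go back to Vinogradov \cite{Vinogradov} and Hua \cite{Hua}.

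Such estimates depend on how close $\alpha$ is to a fraction with small denominator. For $X\ge1$ we measure this by
\[
B_X(\alpha):=\min_{q\ge 1}\max(q,X\|q\alpha\|),
\]
which is at most $X^{1/2}$ by Dirichlet's theorem. Put $B:=B_{N^3}(\alpha)$. When $B$ is large, Harman \cite{Harman} saved a factor $N^{1/32-o(1)}$ over the trivial bound. The exponent was later raised to $1/14$ by Kumchev \cite{Kumchev}, who built on work of Kawada and Wooley \cite{KawadaWooley}, and then to $1/12$ by Zhao \cite{Zhao}. Together with a major arc estimate of Ren \cite{Ren}, Zhao's result gives
\begin{equation}\label{eq:Zhao}
|S_N(\alpha)|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{11/12}\Bigr).
\end{equation}
The exponent $11/12$ is what one obtains by inserting Weyl's bound, with its exponent $3/4$ for cubic sums over the integers, into the bilinear sums of Vinogradov's method. We show that it can be lowered.

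\begin{theorem}\label{thm:Main}
Let $N\ge 2$, let $\alpha\in\mathbb{R}$ and let $B:=B_{N^3}(\alpha)$. Then, uniformly in $\alpha$,
\[
\Bigl|\sum_{N<n\le 2N}\Lambda(n)e(\alpha n^3)\Bigr|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{11/12-1/6000}\Bigr).
\]
\end{theorem}

If $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$, then $B\ge\frac12\min(q,N^3/q)$. Hence the second term dominates throughout the range $N^{1/5}\le q\le N^{14/5}$.

The gain over \eqref{eq:Zhao} is numerically small. Its interest is that it requires no improvement of Weyl's inequality for an individual cubic sum, which remains an open problem for general coefficients. (Heath-Brown \cite{HBCubic} improved the exponent $3/4$ for quadratic irrationals under the $abc$ conjecture, and Kerr \cite{Kerr} improved Weyl's bound for sums that are short compared with the denominator.) We use instead a large values estimate, which limits the number of frequencies at which Weyl's bound can be nearly attained.

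Several ingredients have a long history. Differencing along multiples of a modulus comes from Heath-Brown's $q$-analogue of van der Corput's method \cite{HBHybrid}, and averages of differenced cubic sums over an auxiliary prime occur in work of Vaughan \cite{VaughanCubes}. Approximating a quadratic coefficient by a fraction and applying Poisson summation is the starting point of the method of Bombieri and Iwaniec \cite{BI}. We count congruences between reciprocals of primes as Karatsuba \cite{Karatsuba} did for short Kloosterman sums. Our handling of the major arc terms in the bilinear sums is a variant of that in \cite{KawadaWooley,Kumchev}.

Section \ref{sec:Outline} describes the argument informally. The large values estimate is Proposition \ref{prop:Large}, and its proof occupies Section \ref{sec:Large}. Section \ref{sec:Main} turns it into Type I and Type II estimates, from which Theorem \ref{thm:Main} follows.

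\subsection*{Notation}
As usual $\Lambda$ is the von Mangoldt function, $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\mathbb{Z}$. The letter $p$ is reserved for primes, and $n\sim M$ stands for $M<n\le 2M$. A bar denotes an inverse to the relevant modulus. In Section \ref{sec:Large}, $f\lessapprox g$ means that $|f|\ll_\varepsilon K^{\varepsilon}g$ for every $\varepsilon>0$. In Section \ref{sec:Main} it has the same meaning with $N$ in place of $K$. Both parameters are assumed to be large. We put
\[
g_K(\beta):=\max_{I}\Bigl|\sum_{n\in I}e(\beta n^3)\Bigr|,
\]
where $I$ runs over subintervals of $[1,K]$. Note that if $q$ attains the minimum defining $B_X(\alpha)$ and $\|q\alpha\|=|q\alpha-a|$, then $(a,q)=1$.

\section{Outline}\label{sec:Outline}

In this section we ignore factors $N^{o(1)}$ and assume that $\alpha$ is generic. Consider a bilinear sum $S=\sum a_mb_ne(\alpha m^3n^3)$ with $m\approx M$, $n\approx K$ and $MK=N$. The Cauchy--Schwarz inequality gives
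\begin{equation}\label{eq:Sketch}
|S|^2\ll K\sum_{m_1,m_2\approx M}g_K\bigl(\alpha(m_1^3-m_2^3)\bigr),
\end{equation}
and Weyl's bound $g_K\ll K^{3/4}$ for the off-diagonal terms then gives
\[
S\ll NM^{-1/2}+NK^{-1/8}.
\]
This is smaller than $N^{11/12}$ only when $N^{1/6}<M<N^{1/3}$. A product of six variables of size $N^{1/6}$ cannot be grouped in this way, so we need a better bound at $M=N^{1/3}$.

At this point \eqref{eq:Sketch} involves about $M^2=K$ frequencies, spaced at least $K^{-3}$ apart. Hua's fourth and eighth moment bounds each allow $g_K$ to have size $K^{3/4}$ at as many as $K^2$ such points. We will reduce this number to $K^{5/6}$.

Suppose that $g_K(\beta)\approx K^{3/4}$. The first Weyl differencing may be restricted to multiples of any small prime $p$, because the diagonal has room to spare. Averaging over $p\sim D$, where $D=K^{1/36}$, we find that for a typical $h\le K/D$ the sum
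\begin{equation}\label{eq:SketchTheta}
\sum_{p\sim D}e(\gamma p^3)\sum_{n\approx K}e(pxn^2),\qquad x=6\beta h,\quad \gamma=2\beta h^3,
\end{equation}
has size $DK^{1/2}$. The inner sum is usually of size $K^{1/2}$, so there is no cancellation over $p$.

This is a rare property of $x$. If $x$ is close to $b/c$, Poisson summation replaces the inner sum by about $D^{1/2}$ terms of the form $e(\ell j^2\overline{p}/c)$. The fractions $j^2/p$ satisfy few additive relations, which lets us bound a high moment over $b$ and $c$. Away from the major arcs, it follows that the values of $x$ for which \eqref{eq:SketchTheta} is large for some $\gamma$ lie in $K^{25/18}$ arcs of length $1/(K^2D)$.

On the other hand, if there are $R\le K$ frequencies $\beta$, then the points $6\beta h$ occupy at least $R^{1/2}K/D$ such arcs. Comparing the two counts gives $R\ll K^{5/6}$.

\section{Proof of Proposition \ref{prop:Large}}\label{sec:Large}

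Throughout this section we set
\[
D:=K^{1/36},\qquad A:=K^2D,\qquad H:=\frac{K\log K}{D},
\]
and
\[
\theta(x):=\sum_{n\in\mathbb{Z}}\exp\Bigl(-\frac{2\pi n^2}{K^2}\Bigr)e(xn^2),\qquad
F(x):=\sup_{\gamma,\lambda\in\mathbb{R}}\Bigl|\sum_{p\sim D}e(\gamma p^3+\lambda p)\theta(px)\Bigr|.
\]
The function $F$ is even and has period $1$.

\begin{lemma}[Lattice points]\label{lem:Lattice}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\mathcal{L}$ be a finite subset of a lattice of rank two, and suppose that $\mathcal{L}$ contains two independent vectors. Then two elements of $\mathcal{L}$ generate a sublattice of finite index at least $|\mathcal{L}|/9$.
\item Let $\alpha\in\mathbb{R}$, $T,X\ge1$ and $\nu>0$, and let
\[
\mathcal{L}:=\{(t,u)\in\mathbb{Z}^2:\ 1\le t\le T,\ |t\alpha-u|\le\nu\}.
\]
Either $|\mathcal{L}|\le 18T\nu$, or all elements of $\mathcal{L}$ are positive integer multiples of one vector $(q,a)\in\mathbb{Z}^2$ with $1\le q\le T$. In both cases
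\begin{equation}\label{eq:Bohr}
|\mathcal{L}|\ll T\nu+\frac{T+X\nu}{B_X(\alpha)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose independent $w_1,w_2\in\mathcal{L}$ for which the index $m$ is maximal. By Cramer's rule $\mathcal{L}$ lies in $\{t_1w_1+t_2w_2:|t_1|,|t_2|\le1\}$. This parallelogram contains at most $9$ points from each of the $m$ cosets of $\mathbb{Z}w_1+\mathbb{Z}w_2$.

In (ii), any two elements of $\mathcal{L}$ have determinant at most $2T\nu$ in absolute value, so the dichotomy follows from (i). If $j(q,a)\in\mathcal{L}$, then $jq\le T$ and $jX|q\alpha-a|\le X\nu$. Hence $j\le (T+X\nu)/B_X(\alpha)$, which gives \eqref{eq:Bohr}.
\end{proof}

\begin{lemma}[Differencing along primes]\label{lem:Difference}
For every $\beta\in\mathbb{R}$ we have
\[
g_K(\beta)^2\lessapprox DK+\sum_{1\le h\le H}F(6\beta h).
\]
\end{lemma}

\begin{proof}
Let $W(\lambda):=\sum_{n\in\mathbb{Z}}\exp(-\pi n^2/K^2)e(\beta n^3+\lambda n)$. For an interval $I\subseteq[1,K]$,
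\[
\sum_{n\in I}e(\beta n^3)=\int_0^1W(\lambda)\sum_{n\in I}\exp\Bigl(\frac{\pi n^2}{K^2}\Bigr)e(-\lambda n)\,d\lambda .
\]
The sum in the integrand is $\ll\min(K,\|\lambda\|^{-1})$ by partial summation. Therefore $g_K(\beta)\lessapprox\sup_\lambda|W(\lambda)|$.

Fix $\lambda$ and $p\sim D$. Split $W(\lambda)$ into residue classes modulo $2p$ and apply the Cauchy--Schwarz inequality. The pairs of integers that are congruent modulo $2p$ are exactly the pairs $(n+ph,n-ph)$ with $n,h\in\mathbb{Z}$, so
\[
\frac{|W(\lambda)|^2}{2p}\le\sum_{h\in\mathbb{Z}}\exp\Bigl(-\frac{2\pi p^2h^2}{K^2}\Bigr)e(2\beta h^3p^3+2\lambda hp)\,\theta(6\beta hp).
\]
We sum this over $p\sim D$, using $\sum_{p\sim D}1/p\gg1/\log K$ on the left. Since $\theta\ll K$, the terms with $h=0$ or $|h|>H$ contribute $O(DK)$. For each remaining $h$, the Gaussian factor equals $\int e(tp)\,d\omega_h(t)$ for a probability measure $\omega_h$ that does not depend on $p$. The sum over $p$ is therefore at most $F(6\beta h)$ in absolute value.
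\end{proof}

\begin{lemma}[Poisson summation]\label{lem:Poisson}
Let $1\le Y\le A^{1/2}$ and $J:=(Y/K)\log K$. Let $1\le b\le c$ with $(b,c)=1$, and suppose that $c(1+A|z|)\asymp Y$. Put $c_*:=c/2$ if $c\equiv2\pmod 4$, and $c_*:=c$ otherwise. Then
\begin{equation}\label{eq:Poisson}
F\Bigl(\frac bc+z\Bigr)\le\sup_{\gamma,\lambda}\Bigl|\sum_{\substack{p\sim D\\ p\nmid c}}\sum_{1\le j\le J}e(\gamma p^3+\lambda p)U_{p,j}(z)e\Bigl(\frac{\ell_bj^2\overline{p}}{c_*}\Bigr)\Bigr|+O\Bigl(\frac{DK}{Y^{1/2}}\Bigr).
\end{equation}
Here, for each $c$, the map $b\mapsto\ell_b\pmod{c_*}$ is injective. The smooth functions $U_{p,j}$ depend only on $c$, $Y$ and $b\pmod 4$, and they satisfy
\begin{equation}\label{eq:U}
|U_{p,j}(z)|+A^{-1}|U_{p,j}'(z)|\ll KY^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau:=2K^{-2}-2ipz$ and $G(a,j;c):=\sum_{n\,(\mathrm{mod}\,c)}e((an^2+jn)/c)$. Poisson summation in each residue class modulo $c$ gives
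\[
\theta\Bigl(\frac{pb}{c}+pz\Bigr)=\sum_{j\in\mathbb{Z}}\frac{G(pb,j;c)}{c^{1/2}}V_{p,j}(z),\qquad
V_{p,j}(z):=\frac{1}{(c\tau)^{1/2}}\exp\Bigl(-\frac{\pi j^2}{c^2\tau}\Bigr).
\]
We have $|c\tau|\asymp Y/K^2$, and so
\[
\Re\frac{1}{c^2\tau}=\frac{2}{K^2|c\tau|^2}\asymp\frac{K^2}{Y^2}.
\]
Since $d\tau/dz\ll D$ and $|\tau|\gg K^{-2}$, the logarithmic derivative of $V_{p,j}$ is $\ll A(1+(jK/Y)^2)$. Hence, for some constant $\eta>0$,
\begin{equation}\label{eq:V}
|V_{p,j}(z)|+A^{-1}|V'_{p,j}(z)|\ll KY^{-1/2}\exp\bigl(-\eta(jK/Y)^2\bigr).
\end{equation}

We also have $|G(a,j;c)|^2\le c\,(2a,c)$. Only $O(1)$ primes $p\sim D$ divide $c$, and each of them contributes
\[
\ll D^{1/2}KY^{-1/2}(1+Y/K)\ll DKY^{-1/2}.
\]
For each of the other primes, the terms with $j=0$ or $|j|>J$ contribute $O(KY^{-1/2})$. All of these go into the error term of \eqref{eq:Poisson}.

For $a\ge1$ coprime to $c$, completing the square and using the classical evaluation of quadratic Gauss sums gives
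\[
G(a,j;c)=
\begin{cases}
\bigl(\frac{a}{c}\bigr)G(1,0;c)\,e\bigl(-\overline{4a}j^2/c\bigr),&c\text{ odd},\\[2pt]
2\cdot\mathbf{1}_{2\nmid j}\bigl(\frac{2a}{c_*}\bigr)G(1,0;c_*)\,e\bigl(-\overline{8a}j^2/c_*\bigr),&c\equiv2\pmod4,\\[2pt]
\mathbf{1}_{2\mid j}\bigl(\frac{c}{a}\bigr)(1+i^a)c^{1/2}\,e\bigl(-\overline{a}(j/2)^2/c\bigr),&4\mid c.
\end{cases}
\]
Take $a=pb$, and let $\ell_b$ be $-\overline{4b}$, $-\overline{8b}$ or $-\overline{b}$ in the three cases. The Jacobi symbol is the product of a sign depending on $p$ and a sign depending on $b$, and the latter disappears under the absolute value. Apart from the exponential, what remains depends on $b$ only modulo $4$. We combine the terms $\pm j$, and rename $j/2$ as $j$ when $4\mid c$. This gives \eqref{eq:Poisson}, and \eqref{eq:U} follows from \eqref{eq:V}.
\end{proof}

\begin{lemma}[High moment estimate]\label{lem:Moment}
Let $x_1,\dots,x_Q\in\mathbb{R}$, and let $\mathcal{N}$ be the number of pairs $(i,i')$ with $\|x_i-x_{i'}\|\le1/A$. Then
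\[
\sum_{i\le Q}F(x_i)\lessapprox\sum_{i\le Q}\frac{DK}{B_A(x_i)^{1/2}}+QDK^{1/2}\Bigl(\frac{K^{25/18}\mathcal{N}}{Q^2}\Bigr)^{1/54}.
\]
\end{lemma}

\begin{proof}
Put $s:=27$. For each $i$ choose a denominator $c$ attaining $B_A(x_i)$. Write $x_i\equiv b/c+z\pmod1$ with $1\le b\le c$, $(b,c)=1$ and $c|z|=\|cx_i\|$. Let $Y$ be the power of two with $Y\le B_A(x_i)<2Y$, and let $k:=\lfloor Az\rfloor$. We call $\mathfrak{a}=(Y,c,k,b)$ the label of $x_i$.

Every label that occurs has $Y\le A^{1/2}$, $c<2Y$ and $|k|\ll Y/c$. Moreover $c(1+A|z|)\asymp Y$ on the whole interval $Z_k:=[k/A,(k+1)/A]$. Let $\Phi_{\mathfrak{a}}$ be the supremum over $z\in Z_k$ of the first term on the right of \eqref{eq:Poisson}, and let $n_{\mathfrak{a}}$ be the number of points with label $\mathfrak{a}$. Then $\sum n_{\mathfrak{a}}=Q$ and $\sum n_{\mathfrak{a}}^2\le\mathcal{N}$.

The error terms in \eqref{eq:Poisson} give the first term in the lemma. By H\"older's inequality the rest is at most
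\[
\sum_{\mathfrak{a}}n_{\mathfrak{a}}\Phi_{\mathfrak{a}}\le Q^{1-1/s}\mathcal{N}^{1/(2s)}\Bigl(\sum_{\mathfrak{a}}\Phi_{\mathfrak{a}}^{2s}\Bigr)^{1/(2s)}.
\]
It is therefore enough to prove that
\begin{equation}\label{eq:MomentTarget}
\sum_{\mathfrak{a}}\Phi_{\mathfrak{a}}^{2s}\lessapprox (D^2K)^sK^{25/18}.
\end{equation}
There are $O(\log K)$ values of $Y$, so we may fix $Y$. We may also assume that $J\ge1$, since otherwise $\Phi_{\mathfrak{a}}=0$. Note that $J\le D^{1/2}\log K<D$.

Fix $c$, $k$ and the class of $b$ modulo $4$. For smooth $f$ we have
\[
\sup_{Z_k}|f|^{2s}\ll A\int_{Z_k}\bigl(|f(z)|^{2s}+|A^{-1}f'(z)|^{2s}\bigr)\,dz.
\]
By \eqref{eq:U}, this reduces us to sums
\[
\Psi(\gamma,\lambda,\ell)=\sum_{\substack{p\sim D\\ p\nmid c}}\sum_{1\le j\le J}e(\gamma p^3+\lambda p)\,u_{p,j}\,e\Bigl(\frac{\ell j^2\overline{p}}{c_*}\Bigr)
\]
whose coefficients $u_{p,j}\ll KY^{-1/2}$ do not depend on $\ell$. Expand $\Psi^s$ and group the terms according to the values of $p_1^3+\dots+p_s^3$ and $p_1+\dots+p_s$. There are $O(D^4)$ groups. The Cauchy--Schwarz inequality and orthogonality in $\ell$ give
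\[
\sum_{\ell\,(\mathrm{mod}\,c_*)}\ \sup_{\gamma,\lambda}|\Psi(\gamma,\lambda,\ell)|^{2s}\ll cD^4\Bigl(\frac{K^2}{Y}\Bigr)^sT(c).
\]
Here $T(c)$ counts the tuples $(p_i,j_i)_{i\le 2s}$ with $p_i\sim D$, $p_i\nmid c$, $1\le j_i\le J$ and
\begin{equation}\label{eq:System}
\sum_i\epsilon_ip_i=\sum_i\epsilon_ip_i^3=0,\qquad \sum_i\epsilon_ij_i^2\overline{p_i}\equiv0\pmod{c_*},
\end{equation}
where $\epsilon_i=1$ for $i\le s$ and $\epsilon_i=-1$ for $i>s$. The map $b\mapsto\ell_b$ is injective and there are $O(Y/c)$ values of $k$, so
\begin{equation}\label{eq:MomentCount}
\sum_{\mathfrak{a}}\Phi_{\mathfrak{a}}^{2s}\ll YD^4\Bigl(\frac{K^2}{Y}\Bigr)^s\sum_{c<2Y}T(c).
\end{equation}
The congruence in \eqref{eq:System} says that $c_*$ divides the integer
\[
n:=p_1\cdots p_{2s}\sum_i\frac{\epsilon_ij_i^2}{p_i}.
\]

\textbf{Case 1: $n=0$.} Partition the indices into blocks according to the value of $p_i$. The block belonging to a prime $p$ must satisfy $\sum\epsilon_ij_i^2\equiv0\pmod p$. Since $1\le j_i\le J<p$, no block has size one. In a block of size $r\ge2$, the prime and $r-1$ of the $j_i$ leave at most two choices for the last $j_i$. The block can thus be filled in $\ll DJ^{r-1}\le(DJ)^{r/2}$ ways. There are $O(1)$ partitions, so there are $O((DJ)^s)$ tuples with $n=0$. Each is counted for at most $2Y$ values of $c$.

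\textbf{Case 2: $n\ne0$.} Since $|n|\le K^{O(1)}$, each tuple is counted for $\lessapprox1$ values of $c$. The two equations in \eqref{eq:System} have $\lessapprox D^{2s-4}$ solutions. Indeed, $\sum\epsilon_ip_i^2$ takes $O(D^2)$ values, and for each value there are $\lessapprox D^{2s-6}$ solutions by the cubic case of Vinogradov's mean value theorem, which gives this bound for all $s\ge6$ \cite{Wooley}. These tuples therefore contribute $\lessapprox D^{2s-4}J^{2s}$ to $\sum_cT(c)$.

We insert both bounds into \eqref{eq:MomentCount} and use $J\lessapprox Y/K$ and $Y\le KD^{1/2}$. This gives
\[
\sum_{\mathfrak{a}}\Phi_{\mathfrak{a}}^{2s}\lessapprox Y^2D^{s+4}K^s+Y^{s+1}D^{2s}\le(D^2K)^s\bigl(K^2D^{5-s}+KD^{(s+1)/2}\bigr).
\]
With $s=27$ and $D=K^{1/36}$, both terms in the last bracket equal $K^{25/18}$. This proves \eqref{eq:MomentTarget}.
\end{proof}

\begin{lemma}[Spacing of multiples]\label{lem:Spacing}
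Let $R\le K^2$, and let $\beta_1,\dots,\beta_R$ be real numbers with $B_{K^3}(\beta_r)\ge B_0>0$. Suppose that every arc of length $K^{-3}$ in $\mathbb{R}/\mathbb{Z}$ contains $O(1)$ of them. Then the number of solutions of
\begin{equation}\label{eq:Collision}
\|\beta_rh-\beta_{r'}h'\|\le\frac1A,\qquad 1\le r,r'\le R,\quad 1\le h,h'\le H,
\end{equation}
is $\lessapprox R^2H^2/B_0+R^{3/2}H$.
\end{lemma}

\begin{proof}
For a pair $(r,r')$ let $\mathcal{L}$ be the set of $(h,h',n)\in\mathbb{Z}^3$ with $1\le h,h'\le H$ and $|\beta_rh-\beta_{r'}h'-n|\le1/A$. Three elements of $\mathcal{L}$ have determinant at most $6H^2/A<1$ in absolute value. So if $\mathcal{L}$ is not empty, it spans a plane or a line.

\textbf{Case 1: $\mathcal{L}$ spans a plane.} Apply Lemma \ref{lem:Lattice}(i) to the lattice of integer points in this plane. We obtain independent vectors $(h_1,h_1',n_1)$ and $(h_2,h_2',n_2)$ in $\mathcal{L}$ whose $2\times2$ minors are all divisible by an integer $m\ge|\mathcal{L}|/9$. Write
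\[
h_1h_2'-h_2h_1'=mq,\qquad n_1h_2'-n_2h_1'=ma,\qquad n_1h_2-n_2h_1=ma'.
\]
From the definition of $\mathcal{L}$,
\[
|q|\le\frac{H^2}{m},\qquad |q\beta_r-a|\le\frac{2H}{Am},\qquad |q\beta_{r'}-a'|\le\frac{2H}{Am}.
\]
If $q=0$ then $a=a'=0$, which contradicts independence. Hence $q\ne0$, and since $K^3/A\le H$ we find that $B_0\le B_{K^3}(\beta_r)\le 2H^2/m$. Thus $|\mathcal{L}|\ll H^2/B_0$, and these pairs contribute $O(R^2H^2/B_0)$.

\textbf{Case 2: $\mathcal{L}$ spans a line.} Consider the pairs with $V\le|\mathcal{L}|<2V$, where $V\le H$ is a power of two. Put $E:=H/V$ and $L:=AV$. The elements of $\mathcal{L}$ are positive multiples of one primitive vector $(d,d',n)$, and the largest multiplier is at least $V$. Therefore
\[
1\le d,d'\le E,\qquad \|\beta_rd-\beta_{r'}d'\|\le1/L.
\]
Using the Fej\'er kernel, then the Cauchy--Schwarz inequality and the divisor bound, we see that the number of $(r,r',d,d')$ satisfying these conditions is
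\[
\ll\frac1L\sum_{|l|\le L}\Bigl|\sum_{d\le E}\sum_{r\le R}e(ld\beta_r)\Bigr|^2
\lessapprox\frac{E^2R^2}{L}+\frac EL\sum_{1\le t\le EL}\Bigl|\sum_{r\le R}e(t\beta_r)\Bigr|^2.
\]
By the large sieve inequality the last sum over $t$ is $\ll(EL+K^3)R$. Since $EL=AH\ge K^3$ and $R\le L$, the whole expression is $\lessapprox E^2R$. The number of pairs $(r,r')$ under consideration is thus $\lessapprox\min(R^2,E^2R)\le ER^{3/2}$, and they contribute $\lessapprox VER^{3/2}=HR^{3/2}$. Summing over $V$ finishes the proof.
\end{proof}

\begin{proposition}[Large values of cubic Weyl sums]\label{prop:Large}
Let $0\le\delta\le1/1000$. Let $\beta_1,\dots,\beta_R$ be real numbers with $\|\beta_r-\beta_{r'}\|\ge K^{-3}$ for $r\ne r'$, and suppose that
\[
B_{K^3}(\beta_r)\ge K^{3/2-2\delta},\qquad g_K(\beta_r)\ge K^{3/4-\delta}\qquad(1\le r\le R).
\]
Then $R\lessapprox K^{5/6+216\delta}$, uniformly in $\delta$.
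\end{proposition}

\begin{proof}
Since $5/6+216/1000<2$, we may discard points and assume that $1\le R\le K^2$. The numbers $6\beta_r$ satisfy the hypotheses of Lemma \ref{lem:Spacing} with $B_0:=K^{3/2-2\delta}/6$. We sum Lemma \ref{lem:Difference} over $r$ and apply Lemma \ref{lem:Moment} to the $R\lfloor H\rfloor$ points $6\beta_rh$, bounding $\mathcal{N}$ by Lemma \ref{lem:Spacing}. After division by $R$ we get
\begin{equation}\label{eq:Combined}
\begin{split}
K^{3/2-2\delta}\lessapprox DK&+\max_r\sum_{h\le H}\frac{DK}{B_A(6\beta_rh)^{1/2}}\\
&+K^{3/2}\Bigl(\frac{K^{25/18}}{B_0}+\frac{K^{25/18}}{R^{1/2}H}\Bigr)^{1/54}.
\end{split}
\end{equation}

To estimate the sum over $h$, let $1\le Y\le 2A^{1/2}$. If $B_A(6\beta_rh)\le Y$, then $h$ divides a positive integer $t\le HY$ with $\|6\beta_rt\|\le Y/A$. By \eqref{eq:Bohr} with $X=K^3$ and the divisor bound, the number of such $h$ is
\[
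\lessapprox\frac{HY^2}{A}+\frac{HY}{B_0}\ll\frac{HY}{A^{1/2}},
\]
because $K^3/A\le H$ and $B_0\ge A^{1/2}$. Summing over dyadic values of $Y$, the second term on the right of \eqref{eq:Combined} is
\[
\lessapprox DKHA^{-1/4}\lessapprox K^{3/2-1/144}.
\]
As $2\delta\le1/500$, this and $DK$ are smaller than the left side of \eqref{eq:Combined} by a fixed power of $K$. The third term must therefore dominate, which means that
\[
K^{-108\delta}\lessapprox K^{-1/9+2\delta}+K^{5/12}R^{-1/2}.
\]
The first term on the right is negligible, since $110\delta\le0.11<1/9$. Hence $R^{1/2}\lessapprox K^{5/12+108\delta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Main}

From now on we write
\[
B:=B_{N^3}(\alpha),\qquad \xi:=\frac1{6000},\qquad \rho:=\frac1{12}+\xi=0.0835.
\]
Small values of $B$ are covered by the following known estimate.

\begin{lemma}[Ren's estimate]\label{lem:Ren}
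If $B\le N$, then
\[
S_N(\alpha)\lessapprox B^{1/2}N^{1/2}+N^{4/5}+\frac{N}{B^{1/2}}.
\]
\end{lemma}

\begin{proof}
For $\alpha=a/q+\lambda$ with $(a,q)=1$, the case $k=3$ of \cite[Theorem 1.1]{Ren} gives this bound with $q(1+N^3|\lambda|)$ in place of $B$, up to powers of $\log N$ and of the number of divisors of $q$. We take $q$ to attain the minimum defining $B$, so that $q(1+N^3|\lambda|)\asymp B$.
\end{proof}

The next two lemmas deal with the frequencies that are too close to rationals for Proposition \ref{prop:Large} to apply. Given $K$ and $\beta$, choose a denominator $r$ attaining $B_{K^3}(\beta)$. Write $r=r_1r_2$ with $r_1$ cube-free, $r_2$ cube-full and $(r_1,r_2)=1$, and define
\[
\kappa_K(\beta):=r_1^{-1/6}B_{K^3}(\beta)^{-1/3}.
\]

\begin{lemma}[Major arc bound]\label{lem:Major}
Let $1\le K\le 4N$. For every real $\beta$,
\begin{equation}\label{eq:Major}
g_K(\beta)\lessapprox K\kappa_K(\beta)+B_{K^3}(\beta)^{1/2}\le K\kappa_K(\beta)+K^{3/4}.
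\end{equation}
For $1\le U\le N$, the set of $\beta\in\mathbb{R}/\mathbb{Z}$ with $\kappa_K(\beta)\ge1/U$ can be covered by $\lessapprox U^4$ arcs of length $K^{-3}$.
\end{lemma}

\begin{proof}
Write $\beta=u/r+z$ with $(u,r)=1$ and $r(1+K^3|z|)\asymp B_{K^3}(\beta)$. For integers $1\le P\le K$, \cite[Theorem 4.1]{VaughanBook} gives
\[
\sum_{n\le P}e(\beta n^3)=\frac{S(r,u)}{r}\int_0^Pe(zt^3)\,dt+O_\varepsilon\bigl(r^{1/2+\varepsilon}(1+P^3|z|)^{1/2}\bigr),
\]
where $S(r,u):=\sum_{n\,(\mathrm{mod}\,r)}e(un^3/r)$. The integral is $\ll K(1+K^3|z|)^{-1/3}$. The complete sum factors over coprime moduli. It is $O(p^{1/2})$ to modulus $p$, it is $O(p)$ to modulus $p^2$, and it is $O(r^{2/3})$ in general \cite[Section 4.2]{VaughanBook}. Hence $S(r,u)\lessapprox r_1^{1/2}r_2^{2/3}=r^{2/3}r_1^{-1/6}$, and \eqref{eq:Major} follows.

If $\kappa_K(\beta)\ge1/U$, then both $r$ and $rK^3|z|$ are at most $U^3r_1^{-1/2}$. For a given $r$ these $\beta$ are covered by $O(U^3r_1^{-1/2})$ arcs of length $K^{-3}$. For a given $r_1\le U^2$ there are $O(Ur_1^{-1/2})$ cube-full numbers $r_2\le U^3r_1^{-3/2}$. The total number of arcs is therefore $\ll U^4\sum_{r_1\le U^2}1/r_1\lessapprox U^4$.
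\end{proof}

\begin{lemma}[Differences of cubes]\label{lem:Cubes}
Let $1\le M,Y\le N$ and $K:=2N/M$. The number $\mathcal{E}(Y)$ of pairs $m_1,m_2\sim M$ with $B_{K^3}(\alpha(m_1^3-m_2^3))\le Y$ satisfies
\[
\mathcal{E}(Y)\lessapprox M+Y^2\Bigl(\frac MK\Bigr)^3+M^2\Bigl(\frac YB\Bigr)^{2/3}.
\]
\end{lemma}

\begin{proof}
There are $O(M)$ diagonal pairs, so by symmetry we may suppose that $w:=m_1^3-m_2^3>0$. For each pair counted there are integers $1\le r\le Y$ and $u$ with $|wr\alpha-u|\le Y/K^3$. We apply Lemma \ref{lem:Lattice}(ii) with $T=8M^3Y$ and $\nu=Y/K^3$.

In the first alternative of that lemma, $wr$ takes $O(Y^2(M/K)^3)$ values. Each value comes from $\lessapprox1$ pairs, because its divisors $w$ and $m_1-m_2$ determine the pair.

In the second alternative, there is a fixed $(q,a)$ with $1\le q\le T$ such that always $(wr,u)=j(q,a)$ for some $j\ge1$. Put $f:=(q,w)$. Then $q/f$ divides $r$ and $w/f$ divides $j$, so
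\[
q\le fY,\qquad |q\alpha-a|\le\frac{fY}{wK^3}.
\]
Since $w\ge M^2(m_1-m_2)$, it follows that
\[
B\le\max(q,N^3|q\alpha-a|)\le \frac{fYM}{m_1-m_2}.
\]
As also $m_1-m_2\le M$, we obtain $m_1-m_2\le V:=M(fY/B)^{2/3}$.

There are $\lessapprox1$ divisors $f$ of $q$, so we fix one. Write $m_i=dn_i$ with $(n_1,n_2)=1$, and put $f':=f/(f,d^3)$. Then $n_1^3\equiv n_2^3\pmod{f'}$ and $(n_2,f')=1$, so $n_2$ confines $n_1$ to $\lessapprox1$ classes modulo $f'$. Since $(f,d^3)\le f^{1/3}(f,d)^2$, the number of pairs is
\[
\lessapprox\sum_{d\le2M}\frac Md\Bigl(1+\frac{V}{df'}\Bigr)\lessapprox M+\frac{MV}{f^{2/3}}\sum_{d\ge1}\frac{(f,d)^2}{d^2}\lessapprox M+M^2\Bigl(\frac YB\Bigr)^{2/3}.\qedhere
\]
\end{proof}

\begin{lemma}[Type II estimate]\label{lem:TypeII}
Suppose that $B\ge N^{4/5}$ and $N^{2\rho}\ll M\ll N^{4\rho}$. If $a_m,b_n\lessapprox1$, then
\begin{equation}\label{eq:Bilinear}
\sum_{\substack{m\sim M\\ mn\sim N}}a_mb_ne(\alpha m^3n^3)\lessapprox N^{1-\rho}.
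\end{equation}
\end{lemma}

\begin{proof}
Put $K:=2N/M$ and $\Delta:=N^{2\rho}$, so that $K\gg N^{1-4\rho}$. We apply the Cauchy--Schwarz inequality in $n$. The conditions $m_1n\sim N$ and $m_2n\sim N$ restrict $n$ to a subinterval of $[1,K]$, so it suffices to prove that
\begin{equation}\label{eq:TypeIITarget}
\sum_{m_1,m_2\sim M}g_K\bigl(\alpha(m_1^3-m_2^3)\bigr)\lessapprox\frac{M^2K}{\Delta}.
\end{equation}
Call an integer $w$ with $|w|\le8M^3$ \emph{exceptional} if
\[
B_{K^3}(\alpha w)\ge K^2/\Delta^2\qquad\text{and}\qquad g_K(\alpha w)\ge K/\Delta.
\]
Note that $w=0$ is not exceptional. We split \eqref{eq:TypeIITarget} according to the nature of $w=m_1^3-m_2^3$.

\textbf{Case 1: $w$ is not exceptional.} By \eqref{eq:Major},
\[
g_K(\alpha w)\lessapprox \frac K\Delta+\frac{K}{B_{K^3}(\alpha w)^{1/3}}.
\]
The second term matters only when $B_{K^3}(\alpha w)\le\Delta^3$. By a dyadic decomposition and Lemma \ref{lem:Cubes}, its total over these pairs is
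\[
\lessapprox K\max_{1\le Y\le\Delta^3}\frac{\mathcal{E}(Y)}{Y^{1/3}}
\lessapprox\frac{M^2K}{\Delta}\Bigl(\frac{\Delta}{M}+\frac{M\Delta^6}{K^3}+\frac{\Delta^2}{B^{2/3}}\Bigr).
\]
The three terms in the bracket are $O(1)$, $O(N^{28\rho-3})$ and $O(N^{4\rho-8/15})$. All are bounded, so this contribution is acceptable.

\textbf{Case 2: $w$ is exceptional.} Define $\delta$ by $\Delta=K^{1/4+\delta}$. Then $K^\delta\ll N^{3\rho-1/4}=N^{3\xi}$, so $\delta\le1/1000$ for large $N$.

We may assume that some exceptional $w$ exists. Since $B_{K^3}(\alpha w)\le K^{3/2}$, this forces $\delta\ge0$. Moreover $|w|K^3\ll N^3$, so the denominator attaining $B$ shows that $B_{K^3}(\alpha w)\ll B$. Hence $B\gg K^2/\Delta^2$.

Choose a maximal set of exceptional $w$ for which the points $\alpha w$ are $K^{-3}$-separated modulo one. By Proposition \ref{prop:Large} it has $\lessapprox K^{5/6+216\delta}$ elements. Every exceptional integer differs from one of them by an integer $t$ with $|t|\le16M^3$ and $\|t\alpha\|\le K^{-3}$. By \eqref{eq:Bohr} with $X=N^3$, the number of such $t$ is
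\[
\ll1+\frac{M^3}{K^3}+\frac{M^3}{B}\ll1+\frac{M^3\Delta^2}{K^2}\ll N^{24\rho-2}=N^{24\xi}.
\]
Each exceptional $w$ arises from $\lessapprox1$ pairs $(m_1,m_2)$, and satisfies $g_K(\alpha w)\lessapprox K^{3/4}$ by \eqref{eq:Major}. These pairs therefore contribute
\[
\lessapprox K^{3/4}K^{5/6+216\delta}N^{24\xi}=\frac{M^2K}{\Delta}\cdot\frac{K^{5/6+217\delta}N^{24\xi}}{M^2}.
\]
Since $K^\delta=\Delta K^{-1/4}$ and $M=2N/K$, the last fraction is a decreasing function of $K$. It is largest when $K\asymp N^{2/3-4\xi}$, and there it has order $N^{\sigma}$ with
\[
\sigma=\frac56\Bigl(\frac23-4\xi\Bigr)+651\xi+24\xi-\Bigl(\frac23+8\xi\Bigr)<-\frac19+664\xi<0.
\]
This proves \eqref{eq:TypeIITarget}.
\end{proof}

\begin{lemma}[Type I estimate]\label{lem:TypeI}
Suppose that $B\ge N^{4/5}$ and $1/2\le M\ll N^{1-4\rho}$. Let $a_m\lessapprox1$, and let $b_n$ be $\mathbf{1}_{n\in I}$ or $\mathbf{1}_{n\in I}\log n$ for an interval $I$. Then \eqref{eq:Bilinear} holds.
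\end{lemma}

\begin{proof}
Lemma \ref{lem:TypeII} covers the range $N^{2\rho}\le M\le N^{4\rho}$. Otherwise put $K:=2N/M\gg N^{4\rho}$. By partial summation and \eqref{eq:Major}, the sum is
\[
\lessapprox\sum_{m\sim M}g_K(\alpha m^3)\lessapprox MK^{3/4}+K\sum_{m\sim M}\kappa_K(\alpha m^3).
\]
Since $MK^{3/4}\ll N^{1-\rho}$, it remains to show that
\begin{equation}\label{eq:TypeITarget}
\sum_{m\sim M}\kappa_K(\alpha m^3)\lessapprox MN^{-\rho}.
\end{equation}

\textbf{Case 1: $M<N^{2\rho}$.} If $r$ attains $B_{K^3}(\alpha m^3)$, then the denominator $rm^3$ shows that $B\ll M^3B_{K^3}(\alpha m^3)$. Hence
\[
\kappa_K(\alpha m^3)\ll MB^{-1/3}\le N^{2\rho-4/15}\le N^{-\rho},
\]
which gives \eqref{eq:TypeITarget}.

\textbf{Case 2: $M>N^{4\rho}$.} By Lemma \ref{lem:Cubes}, the number of pairs $m_1,m_2\sim M$ with $\|\alpha m_1^3-\alpha m_2^3\|\le K^{-3}$ is
\[
\mathcal{E}(1)\lessapprox M^2\Bigl(\frac1M+\frac{M}{K^3}+\frac1{B^{2/3}}\Bigr)\ll M^2N^{-4\rho}.
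\]
Here we used $M/K^3\ll N^{1-16\rho}$ and $12\rho>1$. Let $1\le U\le N^\rho$. By the covering statement in Lemma \ref{lem:Major} and the Cauchy--Schwarz inequality, the number of $m\sim M$ with $\kappa_K(\alpha m^3)\ge1/U$ is
\[
\lessapprox\bigl(U^4\mathcal{E}(1)\bigr)^{1/2}\lessapprox U^2MN^{-2\rho}.
\]
The terms with $1/U\le\kappa_K\le2/U$ thus contribute $\lessapprox UMN^{-2\rho}\le MN^{-\rho}$. The terms with $\kappa_K\le N^{-\rho}$ contribute $O(MN^{-\rho})$. A dyadic decomposition now gives \eqref{eq:TypeITarget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If $B<N^{4/5}$, then Lemma \ref{lem:Ren} gives $S_N(\alpha)\lessapprox N^{9/10}+N/B^{1/2}$, which is enough. Suppose then that $B\ge N^{4/5}$.

For $n\le2N$, Heath-Brown's identity \cite{HBIdentity} reads
\[
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{n_1\cdots n_{2j}=n\\ n_1,\dots,n_j\le(2N)^{1/3}}}\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
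\]
We insert this into $S_N(\alpha)$ and restrict each variable to a dyadic range $n_i\sim N_i$. This produces $O((\log N)^6)$ sums, each with $\prod_iN_i\asymp N$. We bound them one at a time.

\textbf{Case 1: some $N_i$ exceeds $N^{4\rho}$.} Since $4\rho>1/3$, the variable $n_i$ has weight $1$ or $\log n_i$. Let $m$ be the product of the other variables. It lies in $O(1)$ dyadic ranges $m\sim M$ with $M\ll N^{1-4\rho}$, and its coefficient is $\lessapprox1$. Lemma \ref{lem:TypeI} applies.

\textbf{Case 2: every $N_i$ is at most $N^{4\rho}$.} Then some subproduct of the $N_i$ lies in $[N^{2\rho},N^{4\rho}]$. Indeed, either a single $N_i$ does, or all the $N_i$ are less than $N^{2\rho}$ and we may take the first partial product that reaches $N^{2\rho}$. Let $m$ be the product of the corresponding variables, and let $n$ be the product of the others. After splitting $m$ into $O(1)$ dyadic ranges, Lemma \ref{lem:TypeII} applies.

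In each case the sum is $\lessapprox N^{1-\rho}$. Hence $S_N(\alpha)\lessapprox N^{11/12-1/6000}$ whenever $B\ge N^{4/5}$, and the theorem follows.
\end{proof}

\end{document}
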